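\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline v}
\newcommand{\hi}{\overline v}
\newcommand{\bv}{\mathbf v}

\title{A short proof of the threshold theorem\\ for pre-auction communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the model of \citet{yan}, bidders send cheap-talk messages to a seller, who then chooses between an optimal auction and an outside option. The main theorem of that paper says that every monotone bidder-symmetric equilibrium is outcome-equivalent to one in which the seller either never holds an auction or holds a second-price auction exactly when all bidders report values above a common threshold. I give a short proof. The lowest type sending the highest message earns no rent, so no lower type can win. But a seller who was willing to proceed without one of the bidders would sometimes sell to a slightly lower type. The argument uses no ironing, no revenue monotonicity theorem, and no analysis of individualized reserve prices.
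\end{abstract}

\section{Introduction}

A seller who is unsure whether an auction is worth holding may first ask the bidders how interested they are. Their answers bind no one, and she is free to use them both in deciding whether to sell and in setting the terms. \citet{yan} models this situation and obtains a sharp result. Although the seller may choose any mechanism, symmetric monotone equilibria amount to a unanimity rule: each bidder says whether his value clears a threshold, and an ordinary second-price auction takes place if all of them say yes.

This paper gives a simpler proof of that result (Theorem~\ref{thm:main}). Let $\tau$ be the infimum of the types that send the highest message. An optimal mechanism leaves type $\tau$ no rent. Since he could imitate any lower type, no lower type can ever win. Now suppose the seller sometimes holds an auction although a bidder has sent a lower message. That bidder contributes nothing, so $n-1$ high bidders are enough to justify a sale. She then also holds an auction when $n-1$ bidders are high and the remaining one is just below $\tau$. But that bidder is near the top of his posterior, so his virtual value is close to $\tau$. He beats rivals who are just above $\tau$, and this is a contradiction.

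The original proof is organized around each bidder's individualized reserve price. It divides messages into active and nonactive ones, shows that active messages share a reserve, deduces that there is only one, shows that nonactive bidders are excluded, and pools their messages. It then invokes monotonicity of revenue under stochastic dominance, and uses ironed virtual values to treat two cases, according to whether the nonactive types reach the reserve. Working at $\tau$ instead of at the reserve replaces the first three steps with one pair of inequalities and the two cases with one. Comparing with the revenue from $n-1$ high bidders removes the need for revenue monotonicity. An explicit formula for posterior virtual values removes the ironing and reduces pooling to a pointwise inequality. The same formula covers messages sent by a single type, so these need no separate treatment.

\subsection{Related Literature}

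The model and the theorem are due to \citet{yan}, whose proof is the only earlier one I know. Several ideas below also come from that paper. Its motivating example has the cutoff type deviate to the low message. Its Lemma~5 uses the fact that virtual values are undistorted at the top of a posterior, and its Lemma~4 shows, by convexity, that pooling messages cannot raise revenue. Its extension with lying costs uses an off-path belief concentrated on the highest type. My contribution is to arrange these ideas so that the intermediate results are unnecessary. The only outside results I use are the standard payment formulas of \citet{myerson}. In particular, I do not use the revenue monotonicity for which the original proof cites \citet{hartreny}.

The model belongs to the literature on cheap talk that begins with \citet{cs}. \citet{fg} and \citet{mp} study talk before bilateral trade, and \citet{fl} show that a ban on price discrimination can enable a buyer to communicate his demand. Lemma~\ref{lem:exclusion} is a relative of the familiar observation that a lone buyer will send whichever message brings the lowest price; see \citet{tz} for a recent treatment.

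Section~\ref{sec:model} sets out the model. Section~\ref{sec:analysis} states and proves the theorem, and Section~\ref{sec:conclusion} concludes. The appendix derives the form of Myerson's result that I use and verifies a remark on off-path beliefs.

\section{Model}\label{sec:model}

The model is the unrestricted regime of \citet{yan}. A seller (she) has one good and faces $n\geq2$ risk-neutral bidders (each he) with quasilinear utility. Their private values $\bv=(v_1,\dots,v_n)$ are independent draws from a distribution $F$ on $\Theta=[\lo,\hi]\subseteq\mathbb R_+$ with a continuous positive density $f$. The virtual value
\[
\varphi(v)=v-\frac{1-F(v)}{f(v)}
\]
is strictly increasing, and $p_F$ denotes the unique maximizer of $p(1-F(p))$ on $\Theta$.\footnote{These are the regularity conditions as \citet{yan} uses them: that paper inverts $\varphi$ and bounds $f$ away from zero.}

In the first period, each bidder privately sends the seller a costless message from a totally ordered set. In the second period, the seller either takes an outside option worth $c\in(\lo,\hi)$, which leaves the bidders with zero, or gives it up and runs a mechanism, whose revenue she keeps. She may choose any mechanism that is dominant-strategy incentive compatible and interim individually rational under her posterior beliefs. Given a mechanism, write $q_i(\bv)$ for the probability that bidder $i$ gets the good, so that $\sum_iq_i\leq1$. Write $x_i$, $t_i$ and $u_i$ for his interim allocation, payment and utility. Bidders report truthfully on path, and deviations are evaluated as follows.

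\begin{assumption}\label{ass:support}
A mechanism accepts from bidder $i$ the reports in the support $S_i$ of the seller's belief about him. Whether or not his value $v$ lies in $S_i$, it gives him utility $\sup_{w\in S_i}\{v\,x_i(w)-t_i(w)\}$.
\end{assumption}

\subsection{Motivating example}\label{sec:example}

Following \citet{yan}, take two bidders with values uniform on $[\frac12,2]$, and let $c=1$. If a message reveals that a bidder's value lies in an interval with upper endpoint $b$, his virtual value is $2v-b$. Suppose the types in $[\tau,2]$ send the highest message, where $\frac12<\tau<2$, and the lower types are divided into intervals in any way at all. A bidder just below $\tau$ has virtual value at least $2v-\tau$, which is about $\tau$. A bidder just above $\tau$ has virtual value about $2\tau-2<\tau$. An optimal auction between the two therefore favors the lower one, and type $\tau$ would like to imitate him. Nothing in this comparison depends on how the lower types are divided, which is why the proof can leave their messages alone until the end.

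\subsection{Solution concept}

\begin{definition}
A \textnormal{symmetric equilibrium} consists of a measurable, weakly increasing pure message strategy $\sigma$ common to all bidders, a pure strategy for the seller, and independent seller beliefs about the bidders, such that:
\begin{enumerate}
\item After every message profile, the seller's action is optimal given her beliefs.
\item Every type of every bidder sends an optimal message.
\item The belief about a bidder depends only on his own message, and follows Bayes' rule if some type sends that message.
\item The beliefs are reasonable in the sense of Definition~\ref{def:reasonable}.
\end{enumerate}
\end{definition}

Let $U_i(v)$ be the equilibrium utility of type $v$ of bidder $i$. Let $U_i(v\mid G)$ and $x_i(v\mid G)$ be his expected utility and winning probability when the seller holds belief $G$ about him and the other bidders follow $\sigma$.

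\begin{definition}\label{def:reasonable}
Type $v$ of bidder $i$ is \textnormal{eliminated} if there is a type $v'>v$ such that
\[
U_i(v'\mid G)-U_i(v')>U_i(v\mid G)-U_i(v)
\]
for every $G$ with $U_i(v\mid G)\geq U_i(v)$ and $x_i(v\mid G)>0$. Beliefs are \textnormal{reasonable} if no off-path belief has an eliminated type in its support.
\end{definition}

Two equilibria are \emph{outcome-equivalent} if they almost surely have the same decision to run a mechanism, the same allocation, and the same interim payments. Accordingly, an equilibrium is said to run a mechanism on path if it does so with positive probability.

\subsection{Restriction to monotone strategies}

Fix a symmetric equilibrium. The \emph{cell} of an on-path message is the set of types that send it. Because $\sigma$ is monotone, each cell is an interval, possibly a single point. The seller's posterior is $F$ conditioned on the cell, which is a point mass if the cell is a point. These posteriors are the conditional distributions of values given messages. Hence an event has prior probability zero if and only if it has posterior probability zero at almost every message profile.

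Let $H=\sigma(\hi)$ be the highest on-path message, let $T$ be its cell, and put
\[
\tau=\inf T.
\]
Call a bidder \emph{high} if he sends $H$ and \emph{low} otherwise. Every cell other than $T$ has upper endpoint at most $\tau$.

\section{Equilibrium analysis}\label{sec:analysis}

\begin{theorem}[\citealp{yan}, Theorem 1]\label{thm:main}
Under Assumption~\ref{ass:support}, every symmetric equilibrium is outcome-equivalent to a symmetric equilibrium in which the only mechanism used on path, if there is one, is a second-price auction with a reserve $r\geq p_F$. If a mechanism runs on path, the latter equilibrium can be chosen so that each bidder reports only whether his value reaches a cutoff $\tau$, and the auction is held exactly when all $n$ bidders report that it does.
\end{theorem}

The cutoff is the number $\tau$ just defined, and the reserve is $r=\max\{\tau,p_F\}$.

\subsection{Proof}

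After recalling the optimal auction, I proceed in three steps.
\begin{enumerate}
\item No type below $\tau$ wins.
\item The seller runs a mechanism only when all bidders are high.
\item That mechanism is a second-price auction, and the low messages can be merged.
\end{enumerate}

When $F$ is conditioned on an interval with upper endpoint $b$, the virtual value of type $v\leq b$ is
\[
\varphi_b(v)=v-\frac{F(b)-F(v)}{f(v)}.
\]
Thus $\varphi_{\hi}=\varphi$, $\varphi_b(b)=b$, and $\varphi_b(v)$ is decreasing in $b$. Myerson's solution takes the following form, as the appendix verifies.

\begin{lemma}[Optimal auctions]\label{lem:myerson}
Suppose the seller's belief about each bidder $i$ is $F$ conditioned on an interval with endpoints $a_i\leq b_i$, and let
\[
Y=\max\{0,\varphi_{b_1}(v_1),\dots,\varphi_{b_n}(v_n)\}.
\]
Her maximal revenue from a mechanism is $\E[Y]$. A mechanism attains it if and only if $u_i(a_i)=0$ for every $i$ and $\sum_iq_i(\bv)\varphi_{b_i}(v_i)=Y$ almost surely.
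\end{lemma}

\begin{lemma}\label{lem:exclusion}
Every type $w<\tau$ of every bidder wins with probability zero.
\end{lemma}

\begin{proof}
Let $X$ be the equilibrium probability that type $w$ of bidder $i$ wins. For every $v\in T$,
\[
(v-w)X\;\leq\;U_i(v)\;\leq\;v-\tau .
\]
The first inequality holds because type $v$ can copy the message and report of type $w$, which yields $U_i(w)+(v-w)X$, and $U_i(w)\geq0$. The second holds because, in each mechanism run after bidder $i$ sends $H$, type $\tau$ gets zero by Lemma~\ref{lem:myerson}, yet by reporting $v$ he could come within $v-\tau$ of the utility of type $v$. Letting $v\to\tau$ in $T$ gives $(\tau-w)X\leq0$, so $X=0$.
\end{proof}

\begin{lemma}\label{lem:unanimity}
Almost surely, the seller takes the outside option whenever some bidder is low.
\end{lemma}

\begin{proof}
Suppose not. Then $\tau>\lo$, since low bidders have positive probability. Also $\tau<\hi$, since otherwise Lemma~\ref{lem:exclusion} would leave the good unsold almost surely, and mechanisms could not earn $c>0$. Let
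\[
B=\E\big[\max\{0,\varphi(v_2),\dots,\varphi(v_n)\}\;\big|\;v_2,\dots,v_n\in T\big]
\]
be the optimal revenue from $n-1$ high bidders. Low bidders almost never win, by Lemma~\ref{lem:exclusion}. So there is a message profile, with at most $n-1$ high bidders, at which the seller runs a mechanism and almost surely allocates to no low bidder. By Lemma~\ref{lem:myerson} that mechanism earns at most $B$. Hence $B\geq c$.

Since $\varphi_\tau(\tau)=\tau>\max\{0,\varphi(\tau)\}$, continuity gives a box $Q=(\tau-\delta,\tau)\times(\tau,\tau+\delta)^{n-1}\subseteq\Theta^n$, with $\delta>0$, on which
\begin{equation}\label{eq:box}
\varphi_\tau(v_1)>\max\{0,\varphi(v_2),\dots,\varphi(v_n)\}.
\end{equation}
Consider any message profile sent from a point of $Q$. Bidders $2,\dots,n$ are high. Bidder 1's cell has upper endpoint $b\leq\tau$, so his virtual value $\varphi_b$ is at least $\varphi_\tau$. His cell is either a point of $(\tau-\delta,\tau)$ or overlaps that interval in positive length, so $Q$ has positive posterior probability. By \eqref{eq:box} and Lemma~\ref{lem:myerson}, the seller's maximal revenue is strictly greater than $B\geq c$. She therefore runs a mechanism, and almost surely on $Q$ it gives the good to bidder 1. As $Q$ has positive prior probability, this contradicts Lemma~\ref{lem:exclusion}.
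\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that a mechanism runs with positive probability. By Lemma~\ref{lem:unanimity}, $\tau<\hi$ and, outside a null event, it runs exactly when all bidders are high. At that profile every bidder has virtual value $\varphi$. This function is strictly increasing, negative below $p_F$ and positive above it, because $p(1-F(p))$ has derivative $-f(p)\varphi(p)$. By Lemma~\ref{lem:myerson}, the mechanism almost surely allocates as the second-price auction with reserve $r=\max\{\tau,p_F\}$ does. Both give type $\tau$ zero utility, so by the envelope formula \eqref{eq:envelope} they have the same interim payments.

It remains to produce this outcome in a threshold equilibrium. Let $T^*=[\tau,\hi]$ if a mechanism runs with positive probability, and let $T^*=\varnothing$ otherwise. Types in $T^*$ send $H$, and all other types send $\sigma(\lo)$, which is lower than $H$ when both groups are nonempty. The seller uses Bayes' rule on path and attributes every off-path message to type $\hi$. These beliefs are reasonable, since a type can be eliminated only by a higher one. She holds the auction above if all bidders report being in $T^*$, takes the outside option at every other on-path profile, and plays a best reply off path. This profile has the original outcome, and I now check that it is an equilibrium.

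\emph{The seller.} Where she holds the auction, her beliefs are the original ones at $(H,\dots,H)$, so the auction is optimal. Consider an on-path profile at which she is to take the outside option. Let $D$ be the event that it is sent, and let $b_i$ be the upper endpoint of bidder $i$'s new cell. Write $\beta(v)$ for the upper endpoint of the original cell of type $v$. Then $\beta(v_i)\leq b_i$ on $D$, so her maximal revenue is
\[
\E\Big[\max\{0,\max_i\varphi_{b_i}(v_i)\}\;\Big|\;D\Big]
\;\leq\;
\E\Big[\max\{0,\max_i\varphi_{\beta(v_i)}(v_i)\}\;\Big|\;D\Big]
\;\leq\;c .
\]
For the last inequality, note that up to a null set $D$ is determined by the original messages, and that the seller originally took the outside option almost surely on $D$. The middle term is therefore an average of revenues that she turned down.

\emph{The bidders.} The message of the types outside $T^*$ yields zero. The message of the types in $T^*$ yields at least zero to those types, and at most zero to the others, because a winner pays at least $r\geq\tau$. An off-path message yields at most zero, because any mechanism that follows offers the sender a single option, which is worth zero to type $\hi$. So no type gains by deviating.
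\end{proof}

\begin{remark}\label{rem:offpath}
\citet[Lemma~8]{yan} supports the threshold equilibrium with a different off-path belief, namely $F$ conditioned on $[r,\hi]$. When $\tau<p_F$, that belief can invite a profitable deviation; the appendix gives an instance. The point mass at $\hi$ avoids this difficulty, so the theorem is unaffected.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The threshold theorem rests on two standard properties of optimal auctions: the lowest type in a posterior earns no rent, and the highest type has an undistorted virtual value. At the boundary of the top cell, the first property forbids selling to the types just below it, while the second makes the seller want to sell to them. They can be reconciled only if she holds no auction when a bidder is low.

\appendix
\section{Appendix: Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:myerson}]
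I use two standard facts about independent private values from \citet{myerson}. First, suppose bidder $i$'s value has distribution $G$ with a continuous positive density $g$ on $[a_i,b_i]$. In any incentive compatible mechanism,
\begin{equation}\label{eq:envelope}
u_i(v)=u_i(a_i)+\int_{a_i}^{v}x_i(s)\,ds,
\end{equation}
and his expected payment is $\E\big[q_i(\bv)\big(v_i-\frac{1-G(v_i)}{g(v_i)}\big)\big]-u_i(a_i)$. Second, if each $q_i$ is nondecreasing in $v_i$, then the payments $v_iq_i(\bv)-\int_{a_i}^{v_i}q_i(s,\bv_{-i})\,ds$ implement $q$ in dominant strategies, are individually rational, and give $u_i(a_i)=0$.

For the beliefs in the lemma, the expected payment is $\E[q_i(\bv)\varphi_{b_i}(v_i)]-u_i(a_i)$. This also holds when $a_i=b_i$, because $\varphi_{b_i}(b_i)=b_i$. Revenue is therefore
\[
\E\Big[\sum_iq_i(\bv)\varphi_{b_i}(v_i)\Big]-\sum_iu_i(a_i)\;\leq\;\E[Y],
\]
with equality exactly under the stated conditions.

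To see that the bound is attained, note that $\varphi_b$ is increasing. Indeed, let $v<v'\leq b$. If $f(v')\geq f(v)$, then $\varphi_b(v')>\varphi_b(v)$ directly from the definition. If $f(v')<f(v)$, the same follows from $\varphi_b=\varphi+(1-F(b))/f$. So the rule that gives the good to the bidder with the highest positive virtual value, breaking ties by index, is monotone, and the second fact applies.
\end{proof}

\begin{proof}[Verification of Remark~\ref{rem:offpath}]
In the example of Section~\ref{sec:example}, let the bidders send $H$ or $L$ with cutoff $\tau=\frac34$, so that $r=p_F=1$. Virtual values are uniform on $[-\frac12,2]$ after $H$ and on $[\frac14,\frac34]$ after $L$. The maximal revenue is $\frac{88}{75}$ at $(H,H)$, $\frac{229}{240}$ at $(H,L)$, and at most $\frac34$ at $(L,L)$. Since $c=1$, this is a threshold equilibrium with the beliefs used above.

Suppose instead that an off-path message induces the uniform belief on $[1,2]$. The sender's virtual value is then uniform on $[0,2]$, with mean $1$, and either kind of opponent raises the maximal revenue strictly above $1$. So the seller always runs a mechanism. By \eqref{eq:envelope}, a deviating type $2$ gets his equilibrium utility against an opponent who sends $H$. Against an opponent who sends $L$, he gets positive utility instead of zero. The deviation is thus profitable.
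\end{proof}

\end{document}
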